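# INELASTIC ν AND ν̄ SCATTERING ON NUCLEI: A BOUND ON THE NUCLEAR UNCERTAINTY OF THE STRANGE AXIAL CONSTANT

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well the strange axial constant $g_A^s$ of the nucleon is fixed by the difference of neutrino and antineutrino neutral-current cross sections on a nucleus of zero spin and isospin, when no model of the reaction is used. We assume isospin symmetry and one-body isoscalar currents. The nuclear Hamiltonian, the final state interactions and the isovector currents are otherwise arbitrary. From the difference between events led by a proton and events led by a neutron we derive a two-sided bound on $g_A^s$. Its coefficients are given by measurable electron and charged-current responses and by three ground-state expectation values. For vanishing strange magnetism it is the best bound that these quantities and positivity allow. For the sum of the two kinds of events we derive a sum rule from which all isovector currents drop out. In a Fermi gas example, with momentum transfer 0.7 GeV and 10% charge exchange, the nuclear error is at most $0.27|g_A^s|+0.012$. The same charge exchange shifts the value inferred from the usual NC/CC asymmetry by $-0.2$.

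## I. INTRODUCTION

Neutral-current (NC) neutrino scattering gives direct access to the strange axial form factor $F_A^s(Q^2)$ of the nucleon, whose value at $Q^2=0$ is the strange quark contribution $g_A^s$ to the nucleon spin. Lattice QCD now gives $g_A^s=-0.0325(78)$ [1]. Experiments on nuclear targets are far less precise: MiniBooNE found $0.08\pm0.26$ [2] and KamLAND $-0.14^{+0.25}_{-0.26}$ [3]. Both analyses rely on a model of the nuclear reaction.

Alberico, Bilenky, Giunti and Maieron [4] proposed to measure the asymmetry

$$
{\cal A}_N=\frac{d\sigma^{NC}_{(\nu,N)}-d\sigma^{NC}_{(\bar\nu,N)}}{d\sigma^{CC}_{(\nu,p)}-d\sigma^{CC}_{(\bar\nu,n)}},
\tag{1.1}
$$

where $N$ is the outgoing nucleon and CC stands for charged current. On free nucleons it equals

$$
{\cal A}_{p(n)}=\frac{1}{4|V_{ud}|^2}\left(\pm1-\frac{F_A^s}{F_A}\right)\left(\pm1-2\sin^2\theta_W\frac{G_M^{p(n)}}{G_M^3}-\frac{G_M^s}{2G_M^3}\right),
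\tag{1.2}
$$

with $G_M^3=(G_M^p-G_M^n)/2$. Alberico *et al.* [5] then evaluated (1.1), and the proton-to-neutron ratio of Ref. [6], for $^{12}$C. They compared a Fermi gas with a shell model and described the final state interactions (FSI) by an optical potential. At 1 GeV the nuclear effects on ${\cal A}_p$ were within about 6%, which corresponds to about 0.08 in $g_A^s$.

Later work refined the treatment of FSI [7] and added two effects absent from Ref. [5]. Rescattering can change the charge of the observed nucleon [8], and two-body currents supply about 30% of the transverse strength [9]. In all the studies known to us, the nuclear uncertainty on $g_A^s$ is estimated by varying or comparing models. Such an estimate cannot cover an effect that all the models omit.

Here we replace this estimate by an inequality,

$$
|g_A^s-\hat g|\le\alpha\,|g_A^s|+\beta .
\tag{1.3}
$$

The numbers $\hat g$, $\alpha$ and $\beta$ are explicit functions of measurable responses and of the nuclear ground state. The inequality holds for all FSI and all isovector currents, and it requires neither the beam energy nor the momentum transfer of individual NC events. We also derive a sum rule, which is less sensitive to $g_A^s$ but is an equality.

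Several ingredients are known. Donnelly and Peccei [10] related NC nuclear transitions to electromagnetic ones through their common spin operators. Positivity of the hadronic tensor is a classical tool [11], and closure has been applied to weak responses in Refs. [9,12]. The Paschos–Wolfenstein relation [13] was proposed as a test of nuclear strangeness in Ref. [14] and studied in knockout models by Praet *et al.* [15]. To our knowledge, the bound (1.3), its optimality, and the sum rule for the strange remainder of that relation are new.

Section II contains the derivations. In Section III we discuss the size of the bound and the effects that it does not cover.

## II. FORMALISM

Let $E$ be the beam energy, $q$ the momentum transfer, taken along $z$, and $\omega$ the energy transfer. We put $Q^2=q^2-\omega^2$ and $x=2E-\omega$. The target $|0\rangle$ has zero spin and isospin and contains $2Z$ nucleons of mass $M$; examples are $^4$He, $^{12}$C and $^{16}$O. The full strong Hamiltonian $H$ includes the recoil and is measured from the target mass.

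We count each event with a weight $w$, called a tag. This is a real bounded function of the final hadronic state, invariant under rotations and reflections. As an operator it is diagonal on the exact outgoing states, so it commutes with $H$. We use two kinds of tag:

- An isospin-invariant tag $w_0$. For instance, $w_0=1$ if the fastest free nucleon has its kinetic energy $T_N$ in a given bin, and $w_0=0$ otherwise.
- The tag $\tau w_0$, where $\tau=+1$ if that nucleon is a proton and $\tau=-1$ if it is a neutron. Here $w_0$ must vanish when no nucleon is emitted.

For one-nucleon knockout these tags give the sum and the difference of the numerators of ${\cal A}_p$ and ${\cal A}_n$.

For a hadronic current $J_V-J_A$ define

$$
V=-\frac{J_V^x-iJ_V^y}{\sqrt2},\qquad A=\frac{J_A^x-iJ_A^y}{\sqrt2},\qquad
R_{JJ'}[w]={\rm Re}\,\langle0|J^\dagger\,w\,\delta(\omega-H)\,J'|0\rangle .
\tag{2.1}
$$

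Reflection in the $xz$ plane shows that the two transverse helicity responses are those of $V+A$ and $V-A$. Since the tag singles out no direction, the standard inclusive formula (see, e.g., Ref. [5]) applies. In the variables $q$ and $\omega$, for massless leptons and $\omega<q<x$, it reads

$$
\frac{d\sigma_{\nu(\bar\nu)}[w]}{dq\,d\omega}=\frac{G_F^2}{4\pi E^2}\left\{q(x^2-q^2)R_L+\frac{Q^2}{q}\Big[(x^2+q^2)(R_{VV}+R_{AA})\pm4xq\,R_{VA}\Big]\right\},
\tag{2.2}
$$

where $R_L$ is the longitudinal response. For neutrino and antineutrino beams with the same spectrum $\Phi(E)$, the difference of the NC counts is therefore

$$
\Delta[w]=\int dq\,d\omega\;K(q,\omega)\,R^{NC}_{VA}[w],
\tag{2.3}
$$

$$
K(q,\omega)=\frac{2G_F^2Q^2}{\pi}\,\Theta(q-\omega)\int_{(q+\omega)/2}^\infty dE\,\Phi(E)\,\frac{2E-\omega}{E^2}.
\tag{2.4}
$$

The electromagnetic current is $V^3+V^0$, the sum of an isovector and an isoscalar part. The neutral currents are

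$$
V^{NC}=aV^3+bV^0-\tfrac12V^s,\qquad A^{NC}=A^3-\tfrac12A^s,
\tag{2.5}
$$

with $a=1-2\sin^2\theta_W$ and $b=-2\sin^2\theta_W$.

We work at lowest electroweak order and make two assumptions.

**(i)** The strong interaction conserves isospin.

**(ii)** The isoscalar currents have their one-body form:

$$
A^s|0\rangle=g_A^s\,d_A|S\rangle,\qquad
V^s|0\rangle=\mu_s\frac{q}{2M}\,d_V|S\rangle,\qquad
V^0|0\rangle=\mu_0\frac{q}{2M}\,d_V|U\rangle ,
\tag{2.6}
$$

$$
|S\rangle=\sum_ke^{iqz_k}\sigma_k^-|0\rangle,\qquad
|U\rangle=\sum_ke^{iqz_k}\Big(\sigma_k^--\frac{p_k^-}{\mu_0q}\Big)|0\rangle .
\tag{2.7}
$$

Here $\sigma^-=(\sigma^x-i\sigma^y)/\sqrt2$, and likewise for the momentum $p^-$. The constant $\mu_s$ is the strange magnetic moment and $\mu_0=(\mu_p+\mu_n)/2$. The known positive functions $d_A(q,\omega)$ and $d_V(q,\omega)$ are the shapes of the form factors. Functions of $\omega$ acting on a state are evaluated at $\omega=H$.

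Assumption (ii) is much weaker than the impulse approximation. The leading two-body currents are isovector [16], and so is the excitation of the $\Delta$. We assume nothing about $V^3$ and $A^3$ beyond their quantum numbers.

A rotation by $\pi$ about the second isospin axis reverses $V^3$, $A^3$ and $\tau$. It leaves $|0\rangle$, $H$, $w_0$ and the isoscalar currents unchanged. Hence:

- $R_{JJ'}[w_0]$ vanishes if one current is isovector and the other isoscalar.
- $R_{JJ'}[\tau w_0]$ vanishes if both are isovector or both are isoscalar.

For two isovector currents, $\langle0|J^{i\dagger}w_0\,\delta(\omega-H)J'^j|0\rangle$ is proportional to $\delta^{ij}$. The charged currents are $J^1\pm iJ^2$, so with $|V_{ud}|^2$ included in the coupling constant,

$$
R^{CC}_{JJ'}[w_0]=2R_{J^3J'^3}[w_0].
\tag{2.8}
$$

The transverse electron response $R^e$, built from $V^3+V^0$, obeys

$$
R^e[\tau w_0]=2R_{V^3V^0}[\tau w_0],\qquad R^e[w_0]=R_{V^3V^3}[w_0]+R_{V^0V^0}[w_0].
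\tag{2.9}
$$

Below we write $F\cdot G={\rm Re}\langle F|G\rangle$ and $|F|^2=F\cdot F$. This is a real scalar product on the states of momentum $q$.

### A. The proton–neutron difference

At each $q$ introduce the states

$$
|v\rangle=K\,\tau w_0\,d_A\,V^3|0\rangle,\qquad
|u\rangle=\frac{q}{2M}\,K\,\tau w_0\,d_V\,A^3|0\rangle .
\tag{2.10}
$$

They contain all the FSI and all the isovector dynamics. Only the isovector–isoscalar terms survive in (2.3), so (2.5) and (2.6) give

$$
\Delta[\tau w_0]=\int dq\;Y,\qquad
Y=-\tfrac12a\,g_A^s\;v\cdot S+u\cdot\big(b\mu_0U-\tfrac12\mu_sS\big).
\tag{2.11}
$$

We cannot calculate $u$ and $v$. However, seven of the ten scalar products among $u,v,S,U$ can be obtained without calculating them.

First, $|S|^2$, $S\cdot U$ and $|U|^2$ are ground-state expectation values. They are given in Subsection C.

Second, by (2.9), electron scattering measures

$$
X\equiv v\cdot U=\frac{M}{\mu_0q}\int d\omega\;K\,\frac{d_A}{d_V}\,R^e[\tau w_0].
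\tag{2.12}
$$

Third, because $\tau^2=1$, the products of $u$ and $v$ involve only the isospin-invariant tag $w_0^2$:

$$
\begin{aligned}
|v|^2&=\int d\omega\,K^2d_A^2\,R_{V^3V^3}[w_0^2],\\
u\cdot v&=\frac{q}{2M}\int d\omega\,K^2d_Ad_V\,R_{V^3A^3}[w_0^2],\\
|u|^2&=\Big(\frac{q}{2M}\Big)^2\int d\omega\,K^2d_V^2\,R_{A^3A^3}[w_0^2].
\end{aligned}
\tag{2.13}
$$

By (2.2) and (2.8), CC scattering at known beam energies gives $R_{V^3A^3}$ and $R_{V^3V^3}+R_{A^3A^3}$. Electron scattering gives $R_{V^3V^3}+R_{V^0V^0}$.

The small term $R_{V^0V^0}$ can be separated with the parity-violating electron asymmetry [17], whose transverse vector part is $aR_{V^3V^3}+bR_{V^0V^0}$ up to a term proportional to $\mu_s$. Alternatively, one can take the worst case over all nonnegative $R_{V^0V^0}$ compatible with the known norm $|U|$.

We now bound the three products that remain unknown. Decompose

$$
u=\lambda v+\delta,\quad \lambda=\frac{u\cdot v}{|v|^2};\qquad
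S=cU+S_\perp,\quad c=\frac{S\cdot U}{|U|^2}.
\tag{2.14}
$$

Then $\delta\cdot v=0$ and $S_\perp\cdot U=0$. The numbers $\lambda$, $c$, $|\delta|$ and $|S_\perp|$ are known, and so is the overlap

$$
\eta=\frac{X}{|v||U|}.
\tag{2.15}
$$

If $v=0$ we set $\lambda=\eta=0$. Inserting (2.14) in (2.11) gives the identity

$$
\begin{aligned}
Y={}&X\Big[\lambda b\mu_0-\tfrac12c\,(ag_A^s+\lambda\mu_s)\Big]\\
&-\tfrac12(ag_A^s+\lambda\mu_s)\,v\cdot S_\perp+\big(b\mu_0-\tfrac12c\mu_s\big)\,\delta\cdot U-\tfrac12\mu_s\,\delta\cdot S_\perp .
\end{aligned}
\tag{2.16}
$$

Apply Bessel's inequality to $v$ with the orthogonal pair $U,S_\perp$, and to $U$ with the orthogonal pair $v,\delta$. In each case the first projection takes up the fraction $\eta^2$ of the squared norm. Together with the Schwarz inequality for the last term, this yields

$$
\begin{aligned}
|v\cdot S_\perp|&\le\epsilon_1\equiv\sqrt{1-\eta^2}\;|v||S_\perp|,\\
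|\delta\cdot U|&\le\epsilon_2\equiv\sqrt{1-\eta^2}\;|\delta||U|,\\
|\delta\cdot S_\perp|&\le\epsilon_3\equiv|\delta||S_\perp| .
\end{aligned}
\tag{2.17}
$$

Integrating over $q$, we obtain our main result:

$$
\boxed{\begin{aligned}
&\left|\Delta[\tau w_0]-\int dq\,X\Big[\lambda b\mu_0-\tfrac12c\,(ag_A^s+\lambda\mu_s)\Big]\right|\\
&\qquad\le\int dq\,\Big\{\tfrac12|ag_A^s+\lambda\mu_s|\,\epsilon_1+\big|b\mu_0-\tfrac12c\mu_s\big|\,\epsilon_2+\tfrac12|\mu_s|\,\epsilon_3\Big\}.
\end{aligned}}
\tag{2.18}
$$

No expansion in the FSI or in the two-body currents has been made. The only NC input is the single number $\Delta[\tau w_0]$.

For $\mu_s=0$ the bound is optimal, in the sense that it cannot be narrowed using only the seven known products and positivity. To see this, let $e$ and $f$ be the unit vectors along $U$ and $S_\perp$. For any two signs $s_1,s_2$ choose

$$
\frac{v}{|v|}=\eta\,e+s_1\sqrt{1-\eta^2}\,f,\qquad
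\frac{\delta}{|\delta|}=s_2\Big(\sqrt{1-\eta^2}\,e-s_1\eta\,f\Big).
\tag{2.19}
$$

These two vectors are orthonormal and reproduce all seven products. They give $v\cdot S_\perp=s_1\epsilon_1$ and $\delta\cdot U=s_2\epsilon_2$. The signs can be chosen freely at each $q$, so both ends of (2.18) are reached. Every intermediate value is reached as well, because positive semidefinite Gram matrices form a convex set.

### B. The proton–neutron sum

For the tag $w_0$, the isovector part of (2.3) is $aR_{V^3A^3}$, which (2.8) expresses through CC data. Put $B=-b\mu_0U+\frac12\mu_sS$. What remains is purely isoscalar:

$$
\Delta[w_0]-\frac a2\int dq\,d\omega\,K\,R^{CC}_{VA}[w_0]
=\frac{g_A^s}{4M}\int dq\;q\;B\cdot\big(K\,d_Ad_V\,w_0\,S\big).
\tag{2.20}
$$

This is the relation of Refs. [13,14] with a tag. Its right-hand side still depends on the FSI, through $w_0$ and through the $\omega$ dependence of $Kd_Ad_V$. Both can be removed if $E$ and the deposited energy $\omega$ are known for each NC event.

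Take $w_0=1$. Let $F(q)$ be a smooth function supported in $[q_1,q_2]$, fix $\omega_c<q_1$, and define

$$
h(q,\omega)=\frac{\pi F(q)}{2G_F^2\,Q^2d_Ad_V}.
\tag{2.21}
$$

Give each event the weight $\xi(E,\omega)$ defined by

$$
\Phi(E)\,\xi(E,\omega)=-\frac{2E^2}{x}\,\frac{\partial h(x,\omega)}{\partial x}\,\Theta(\omega_c-\omega),\qquad x=2E-\omega .
\tag{2.22}
$$

This requires a flux covering $q_1/2\le E\le(q_2+\omega_c)/2$. For $\omega<\omega_c$ the energy integral in (2.4) becomes $-\int_q^\infty dx\,\partial_xh=h(q,\omega)$. Therefore

$$
K\,d_Ad_V=F(q)\,\Theta(\omega_c-\omega).
\tag{2.23}
$$

A window in $q$ is thus selected although the outgoing neutrino is not observed. Completeness of the final states now turns (2.20) into the sum rule

$$
\boxed{\;\Delta[1]-\frac a2\int dq\,d\omega\,K\,R^{CC}_{VA}[1]=\frac{g_A^s}{4M}\int dq\;q\,F(q)\,\big[B\cdot S-r(q)\big]\;}
\tag{2.24}
$$

where $r=B\cdot\Theta(H-\omega_c)S$ is the strength above the cut. For any $\omega_0<\omega_c$ we have $\Theta(H-\omega_c)\le(H-\omega_0)^2/(\omega_c-\omega_0)^2$. The Schwarz inequality then gives

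$$
|r|\le\frac{|(H-\omega_0)B|\;|(H-\omega_0)S|}{(\omega_c-\omega_0)^2}.
\tag{2.25}
$$

Both $B\cdot S$ and the right-hand side of (2.25) are ground-state quantities. The isovector currents do not appear in them.

### C. Nucleonic form factors

The simplest shapes are the dipoles of Ref. [5], $d_{A,V}=(1+Q^2/M_{A,V}^2)^{-2}$. The derivations hold for any given shapes, for example the lattice one of Ref. [1]. The kinematic factors of semi-relativistic currents [18] can also be absorbed in $d_A$ and $d_V$.

In (2.6) and (2.7) we have neglected $G_E^s$ and set $G_E^0/G_M^0=1/(2\mu_0)$. A different ratio, or two-body terms in $V^0$, can be included in $U$ without changing the proofs, provided $U$ remains independent of $\omega$.

To evaluate the ground-state products, separate the terms in which both operators act on the same nucleon. In these terms $(\sigma^-)^\dagger\sigma^-=1+\sigma^z$ averages to 1, and the spin–momentum products vanish by parity. The product $(p^-)^\dagger p^-$ averages to $\langle p^2\rangle/3$. Hence

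$$
|S|^2=2Z+C_{SS},\qquad S\cdot U=2Z+C_{SU},\qquad
|U|^2=2Z\left(1+\frac{\langle p^2\rangle}{3\mu_0^2q^2}\right)+C_{UU}.
\tag{2.26}
$$

The $C$'s are the corresponding sums over pairs $j\ne k$, with the phase $e^{iq(z_k-z_j)}$. Expectation values of this type are computed by quantum Monte Carlo methods [9]. For a ground state of finite kinetic energy they tend to zero at large $q$, by the Riemann–Lebesgue lemma. In a Fermi gas with Fermi momentum $p_F$ they vanish for $q>2p_F$.

For the estimates below we take $\sin^2\theta_W=0.238$, $g_A=1.27$, $\mu_0=0.440$ and $\mu_3=(\mu_p-\mu_n)/2=2.353$.

## III. RESULTS AND DISCUSSION

For $\mu_s=0$, the inequality (2.18) takes the form (1.3). With $D=\int dq\,cX$,

$$
\hat g=\frac{2}{aD}\left(b\mu_0\int dq\,\lambda X-\Delta[\tau w_0]\right),\qquad
\alpha=\frac{\int dq\,\epsilon_1}{|D|},\qquad
\beta=\frac{2|b|\mu_0\int dq\,\epsilon_2}{a|D|}.
\tag{3.1}
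$$

If $\alpha<1$, then $g_A^s$ lies between

$$
g_\pm=\frac{\hat g\pm\beta}{1\mp\alpha\,{\rm sgn}(\hat g\pm\beta)} .
\tag{3.2}
$$

For $\mu_s\neq0$, Eq. (2.18) constrains $g_A^s+\lambda\mu_s/a\simeq g_A^s+0.5\,\mu_s$. Lattice QCD gives $\mu_s\simeq-0.02$ [19].

The meaning of $\alpha$ and $\beta$ is clearest for a narrow window in $q$, such as (2.23) provides. Let $\vartheta$ be the angle between $S$ and $U$, and $\varphi$ the angle between $u$ and $v$. For positive $\eta$, $\lambda$ and $c$,

$$
\alpha=\frac{\sqrt{1-\eta^2}}{\eta}\,\tan\vartheta,\qquad
\beta=\frac{\sqrt{1-\eta^2}}{\eta}\;\frac{2|b|\mu_0\lambda}{ac}\,\tan\varphi .
\tag{3.3}
$$

The relative error $\alpha$ comes from the isoscalar convection current, which distinguishes $U$ from $S$. By (2.26) it falls at large $q$, provided $\eta$ stays away from zero.

The absolute error $\beta$ comes from the part of the isovector axial amplitude that is not proportional to the vector one. An overall rescaling of the axial amplitude changes only $\lambda$, which is measured. Charge exchange reduces $\eta$, which is measured too. These effects can widen the interval but cannot invalidate it.

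To show the size of the errors we evaluate (3.3) in a solvable example. We take the Fermi gas of Ref. [5], with $p_F=225$ MeV and $q>2p_F$. The isovector currents are one-body, with the shapes $d_A$ and $d_V$, and $Kd_Ad_Vw_0$ is constant over the quasielastic peak. Rescattering reverses $\tau$ with a fixed probability $P$.

The spin and convection parts of each current are then orthogonal, $\langle p^2\rangle=3p_F^2/5$, and rescattering multiplies $X$ by $1-2P$. It follows that

$$
\tan\vartheta=\frac{p_F}{\sqrt5\,\mu_0q},\qquad
\tan\varphi=\frac{p_F}{\sqrt5\,\mu_3q},\qquad
\eta=(1-2P)\cos(\vartheta-\varphi),
\tag{3.4}
$$

with $c=\cos^2\vartheta$ and $\lambda=(g_A/2\mu_3)\cos^2\varphi$. Table I lists the resulting values.

**Table I.** The coefficients of (1.3) in the example (3.4). The last column is the limit on $|g_A^s|$ that would follow from $\hat g=0$.

| $q$ (GeV) | $P$ | $\eta$ | $\alpha$ | $\beta$ | $\beta/(1-\alpha)$ |
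|---|---|---|---|---|---|
| 0.5 | 0.1 | 0.75 | 0.40 | 0.019 | 0.032 |
| 0.7 | 0.1 | 0.77 | 0.27 | 0.012 | 0.016 |
| 1.0 | 0.1 | 0.79 | 0.18 | 0.008 | 0.009 |
| 0.5 | 0.2 | 0.56 | 0.67 | 0.032 | 0.097 |
| 0.7 | 0.2 | 0.58 | 0.46 | 0.020 | 0.038 |
| 1.0 | 0.2 | 0.59 | 0.31 | 0.013 | 0.019 |

The table is only an illustration; in an experiment $\eta$, $\lambda$ and $\varphi$ come from data. Correlations and two-body currents are expected to widen the interval. At $q=0.7$ GeV, doubling $\langle p^2\rangle$ and taking $\tan\varphi=0.15$ and $\eta=0.65$ gives $\alpha\simeq0.54$ and $\beta\simeq0.045$.

We can compare this with the asymmetry (1.1) in the same example. Charge exchange mixes the proton and neutron numerators and multiplies the denominator by $1-P$, so that

$$
{\cal A}_p\longrightarrow{\cal A}_p+\frac{P}{1-P}\,{\cal A}_n .
\tag{3.5}
$$

Without strangeness, (1.2) gives ${\cal A}_n/{\cal A}_p=1.41$. An analysis that ignores (3.5) therefore finds a spurious $g_A^s=-1.8\,P/(1-P)$, which is $-0.20$ for $P=0.1$. An optical potential does not generate this shift, and removing it from (1.1) requires a model for $P$. In (3.1) the shift is absent, and the worst case over all dynamics compatible with the same data is the one in Table I.

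The sum rule (2.24) is complementary, since it needs no identification of the nucleon charge and involves neither $\vartheta$ nor $\varphi$ as a source of error. Its signal is small. With one-body values the right-hand side is a fraction $2\sin^2\theta_W\,\mu_0\,g_A^s/(a\mu_3g_A)\simeq0.13\,g_A^s$ of $\Delta[1]$, in agreement with the estimate of Ref. [15]. It would therefore require sub-percent accuracy.

The bound covers the nuclear dynamics under assumptions (i) and (ii). The following effects lie outside it.

- **Isospin breaking and radiative corrections.** Coulomb effects, or unequal proton and neutron efficiencies, must be corrected separately. In the example with $P=0.1$, a spurious contribution to $\Delta[\tau w_0]$ of 1% of $\Delta[w_0]$ shifts $\hat g$ by about 0.02. Targets of nonzero isospin, such as $^{40}$Ar, are not covered.
- **Corrections to the isoscalar currents.** Strange two-body currents, isoscalar pion production and relativistic terms beyond kinematic factors are neglected. For (2.18), assumption (ii) is needed only on the final states accepted by the tag, so pions can be vetoed.
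- **Experimental errors.** Errors on the fluxes and responses add to (1.3). In extracting the CC responses, the lepton mass $m$ replaces $Q^2x$ by $Q^2x-m^2\omega$ in the $\nu$–$\bar\nu$ difference and adds terms of order $m^2$ to the sum.

We have not analysed data, and we do not know of an existing measurement of all the tagged responses required.

In conclusion, the weak nuclear dependence found in Ref. [5] by comparing two models can be replaced by a proved statement. Under assumptions (i) and (ii), the proton–neutron part of the $\nu$–$\bar\nu$ difference confines $g_A^s$ to an explicit interval, for arbitrary FSI and isovector currents. The width of this interval follows from measurements and from the ground state alone. In our example, for $q\gtrsim0.7$ GeV, its additive part is comparable to or smaller than the lattice value of $g_A^s$.
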